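\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cocont}[1]{_{\prec #1}}
\newcommand{\OSP}{\operatorname{OSP}}
\newcommand{\LE}{\operatorname{LE}}
\renewcommand{\eqref}[1]{Eq.\,(\ref{#1})}

\begin{document}

\title[A short proof of the master formula]{A Short Proof of the Master Formula for the Quantum Magnusian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the master formula of Guo, Kim, Kim, Kim, Lee and Li, which expresses the connected graph coefficient $\omega_c$ of the quantum Magnus expansion as a sum over ordered set partitions. The proof covers every finite mixed quiver, with arbitrary edge parameters.

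The sum in question is the linear coefficient of a polynomial $P_G(q)$ that counts weighted vertex colorings. We expand $P_G(pq)$ by writing each color with two digits. If $G$ has $n\geq2$ vertices, the monomial $p^nq$ cannot occur in a polynomial in $pq$, and for tadpole-free $G$ its absence is the recursion that defines $\omega_c$. Tadpoles are handled by a pairwise cancellation. The description of $\omega_c$ as a convolution logarithm, the permutation formula for acyclic quivers, and the local contraction and deletion rules each follow in a few lines.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Physics motivation}

The Magnus expansion \cite{Magnus} computes the logarithm of a time-evolution operator order by order. In scattering theory this logarithm is called the Magnusian, and it is organized as a sum over connected graphs,
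\[
    \log U=\sum_{G}\frac{\omega_c(G)}{|\operatorname{Aut}(G)|}\,I(G).
\]
The integral $I(G)$ depends on the physical system, while the coefficient $\omega_c(G)$ is purely combinatorial. On rooted trees these coefficients were studied by Murua \cite{Murua} and by Calaque, Ebrahimi-Fard and Manchon \cite{CEM}. Classical scattering requires all directed trees \cite{KKKL}, and the quantum theory requires graphs with loops and with undirected edges \cite{Diagrammar}.

\subsection{The graph coefficient and its closed formula}

Guo, Kim, Kim, Kim, Lee and Li \cite{Hopf} define $\omega_c$ on all finite mixed quivers. They start from a normalized count $e$ of linear extensions, invert it with respect to the contraction convolution
\[
    (F*F')(G)=\sum_{H\preceq G}F(H)\,F'(G\cocont H),
\]
and take the connected part. Here $H$ runs over the spanning subgraphs of $G$, and $G\cocont H$ is the contraction of $H$. Their main result \cite[Theorem~6.4]{Hopf} is the \emph{master formula}
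\begin{equation}
\label{eq:intro-master}
    \omega_c(G)=\Omega(G):=
    \sum_{\mathcal B\in\OSP(V_G)}
    \frac{(-1)^{|\mathcal B|-1}}{|\mathcal B|}\,M_G(\mathcal B),
\end{equation}
where $\mathcal B$ runs over the ordered set partitions of the vertices and $M_G(\mathcal B)$ has one explicit factor for each edge.

Two proofs are given in \cite{Hopf}. The first establishes tadpole factorization, directed-core factorization and a two-vertex contraction rule by separate inductions. It then derives differential equations in the edge parameters, computes a boundary value, and applies a rigidity lemma. The second and shorter proof uses another Hopf algebra, based on vertex splitting. It shows that the two coproducts are in cointeraction, so that contraction characters act compatibly with the vertex-splitting logarithm, and it applies this action to a bridge identity between characters.

The purpose of this paper is to prove \eqref{eq:intro-master} from the definitions, with neither the local calculus nor a second coproduct.

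\subsection{A multiplication identity}

We use a weighted count $P_G(q)$ of the colorings of $G$ with $q$ ordered colors, together with its unweighted version $\chi_G(q)$. The linear coefficient of $P_G$ is $\Omega(G)$. If $H$ is tadpole-free with $n$ vertices, the coefficient of degree $n$ in $\chi_H$ is $e(H)$. Comparing two-digit numbers digit by digit gives
\begin{equation}
\label{eq:intro-multiplication}
    P_G(pq)=\sum_{H\preceq G}\chi_H(p)\,P_{G\cocont H}(q).
\end{equation}
This is Lemma~\ref{lem:multiplication}. For tadpole-free $G$ with $n\geq2$ vertices, the coefficient of $p^nq$ reads
\[
    0=\sum_{H\preceq G}e(H)\,\Omega(G\cocont H),
\]
which is the recursion that determines $\omega_c$. If $G$ has a tadpole, the same sum cancels in pairs. This proves \eqref{eq:intro-master}.

The ingredients have a long history. For an acyclic quiver, $\chi_G$ is Stanley's strict order polynomial, whose leading coefficient and descent expansion are classical \cite{Stanley}. Wright and Zhao \cite{WrightZhao} related its linear coefficient for rooted trees to the logarithm of a formal map. The closest precedent for our argument is the work of Foissy \cite{FoissyPosets,FoissyMixed}. Using bialgebras in cointeraction, he identified the inverse of the linear-extension character on quasi-posets, which is the poset counterpart of \eqref{eq:intro-master} without edge weights. He also proved that the strict order polynomial, and the strong chromatic polynomial of a mixed graph, turn the contraction coproduct into the substitution $P(X)\mapsto P(XY)$. These are unweighted counterparts of \eqref{eq:intro-multiplication}. Kung \cite{Kung} gives identities of the same shape for Tutte polynomials, and lexicographic pairs of colors are a standard device for $P$-partitions \cite{Gessel}. For a quiver with equal edge weights, $P_G$ is essentially a specialization of the $B$-polynomial of Awan and Bernardi \cite{AwanBernardi}.

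We also borrow from \cite{Hopf} itself. The polynomial $P_G$ and its linear coefficient occur there through a quasisymmetric function \cite[Proposition~6.10]{Hopf}, and both the recursion for $\omega_c$ and the pairing of terms along a tadpole are used there. What we add is the weighted identity \eqref{eq:intro-multiplication} and the observation that one of its coefficients gives the master formula. None of the results just cited is assumed below.

\subsection{Further consequences}

The master formula immediately gives the second form of the main result of \cite{Hopf}, namely $\omega_c=\log_{\star_V}\zeta_V$; see Corollary~\ref{cor:log}. Sorting the vertices by color gives the permutation formula for acyclic quivers; see Corollary~\ref{cor:acyclic}. The local rules that serve as input to the first proof in \cite{Hopf} become identities for the factor of a single edge; see Corollary~\ref{cor:local}.

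\subsection{Organization}

Section~\ref{sec:functions} recalls the definitions of $e$ and $\omega_c$. Section~\ref{sec:master} states and proves the master formula. Section~\ref{sec:consequences}, which is not needed for that proof, derives the three corollaries.

\section{Mixed quivers and graph functions}
\label{sec:functions}

We recall the definitions of \cite[Sections~2 and~3]{Hopf} in a notation that treats the two kinds of edges together. Throughout, $\kk$ is a field of characteristic zero and $[q]:=\{1,\ldots,q\}$.

\subsection{Mixed quivers}

A \emph{mixed quiver}, or simply a \emph{graph}, $G$ has a finite vertex set $V_G$ and a finite edge set $E_G=E_D(G)\sqcup E_U(G)$, consisting of directed and undirected edges. Parallel edges, directed cycles and self-loops are all permitted, and self-loops are called \emph{tadpoles}. A \emph{quiver} is a graph with no undirected edge. The graph with one vertex and no edge is denoted by $\bullet$. Connectedness refers to the underlying undirected graph, and the empty graph counts as disconnected.

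Each directed edge $\varepsilon$ has a parameter $\beta_\varepsilon\in\kk$, and each undirected edge $u$ has a parameter $\gamma_u\in\kk$. Independent indeterminates are covered by taking $\kk$ to be a field of rational functions. Put $\beta_{\varepsilon,\pm}:=(\beta_\varepsilon\pm1)/2$ and, for any edge $a$,
\[
    z_a:=
    \begin{cases}
        \beta_{a,-},& a\in E_D(G),\\
        \gamma_a,& a\in E_U(G).
    \end{cases}
\]
Thus $\beta_{\varepsilon,+}=z_\varepsilon+1$.

We write $H\preceq G$ if $H$ consists of all the vertices of $G$ and any subset of its edges. The \emph{contraction} $G\cocont H$ has one vertex for each connected component of $H$. Its edges are those of $E_G\setminus E_H$, with the induced endpoints and with their original directions and parameters. It has as many connected components as $G$.

A \emph{graph function} is a $\kk$-valued function on isomorphism classes of graphs with parameters. The convolution of two graph functions is
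\begin{equation}
\label{eq:convolution}
    (F*F')(G):=\sum_{H\preceq G}F(H)\,F'(G\cocont H).
\end{equation}
Its unit $\epsilon$ equals $1$ on edgeless graphs and $0$ on all others.

\subsection{The functions \texorpdfstring{$e$}{e} and \texorpdfstring{$\omega$}{omega}}

For a quiver $G$, let $\LE(G)$ be the set of total orders of $V_G$ in which $i$ precedes $j$ for every edge $j\to i$. This set is empty if $G$ has a directed cycle.

\begin{definition}[$e$-function]
\label{def:e}
If $G$ is tadpole-free, set
\[
    e(G):=
    \begin{cases}
        |\LE(G)|/|V_G|!,& E_U(G)=\emptyset,\\
        0,& E_U(G)\neq\emptyset.
    \end{cases}
\]
Extend $e$ to all graphs by the rule that adjoining a tadpole $a$, directed or not, multiplies $e$ by $-z_a$.
\end{definition}

\begin{lemma}[Triangularity]
\label{lem:triangular}
For every graph function $R$, exactly one graph function $F$ satisfies $e*F=R$.
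\end{lemma}

\begin{proof}
In $(e*F)(G)$, the edgeless $H$ contributes $F(G)$, and every other term evaluates $F$ on a graph with fewer edges. The equation is therefore a recursion on $|E_G|$.
\end{proof}

\begin{definition}[$\omega$-function]
\label{def:omega}
Let $\omega$ be the solution of $e*\omega=\epsilon$. Set $\omega_c(G):=\omega(G)$ if $G$ is connected, and $\omega_c(G):=0$ otherwise.
\end{definition}

In \cite[Definition~3.6]{Hopf}, $\omega$ is the two-sided convolution inverse of $e$. By Lemma~\ref{lem:triangular}, that is the same function.

\section{The master formula}
\label{sec:master}

We state the formula, express both $\Omega$ and $e$ as coefficients of coloring polynomials, and then relate the two through the multiplication identity.

\subsection{The master function}

Let $\OSP(V)$ be the set of sequences $\mathcal B=(B_1|\cdots|B_r)$ of disjoint nonempty sets with union $V$, and write $|\mathcal B|=r$. For a directed edge $\varepsilon:j\to i$, the sign $s_{\mathcal B}(\varepsilon)$ is $+$ when $i$ lies in a strictly earlier block than $j$, and is $-$ in all other cases.

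\begin{definition}[Master function]
For a nonempty graph $G$, put
\[
    M_G(\mathcal B):=
    \prod_{u\in E_U(G)}\gamma_u
    \prod_{\varepsilon\in E_D(G)}\beta_{\varepsilon,s_{\mathcal B}(\varepsilon)}
\]
and
\[
    \Omega(G):=\sum_{\mathcal B\in\OSP(V_G)}
    \frac{(-1)^{|\mathcal B|-1}}{|\mathcal B|}\,M_G(\mathcal B).
\]
On the empty graph, put $\Omega(\emptyset):=0$.
\end{definition}

\begin{theorem}[General master formula {\cite[Theorem~6.4]{Hopf}}]
\label{thm:master}
Every finite mixed quiver $G$ satisfies $\omega_c(G)=\Omega(G)$.
\end{theorem}

The proof is given in Section~\ref{subsec:proof}, after two lemmas.

\subsection{Coloring polynomials}

Let $G$ be nonempty and let $f:V_G\to[q]$ be any map, which we call a coloring. For an edge $a$, set $\theta_a(f):=1$ if $a$ is a directed edge $j\to i$ with $f(i)<f(j)$, and $\theta_a(f):=0$ otherwise. In particular, $\theta_a$ vanishes identically if $a$ is undirected or a tadpole. Define
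\begin{equation}
\label{eq:P}
    P_G(q):=\sum_{f:V_G\to[q]}\ \prod_{a\in E_G}\bigl(z_a+\theta_a(f)\bigr),
\end{equation}
and let $\chi_G(q)$ be the same sum with every $z_a$ replaced by $0$.

\begin{lemma}[Two coefficients]
\label{lem:coefficients}
Let $G$ have $n\geq1$ vertices. Then $P_G$ and $\chi_G$ are polynomials, and:
\begin{enumerate}
\item the coefficient of $q$ in $P_G(q)$ is $\Omega(G)$;
\item if $G$ is tadpole-free, the coefficient of $q^n$ in $\chi_G(q)$ is $e(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A coloring is specified by the sequence $\mathcal B$ of its nonempty fibers, in increasing order of color, and by the set of $|\mathcal B|$ colors used. Its weight in \eqref{eq:P} is $M_G(\mathcal B)$. Hence
\[
    P_G(q)=\sum_{\mathcal B\in\OSP(V_G)}\binom{q}{|\mathcal B|}M_G(\mathcal B).
\]
The coefficient of $q$ in $\binom qr$ is $(-1)^{r-1}/r$, which gives (1). The coefficient of $q^n$ is $\frac1{n!}\sum_{|\mathcal B|=n}M_G(\mathcal B)$, a sum over the total orders of $V_G$. When all $z_a$ are $0$, the summand is $1$ if $G$ is a quiver and $\mathcal B\in\LE(G)$, and is $0$ otherwise. This gives (2).
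\end{proof}

\begin{lemma}[Multiplication identity]
\label{lem:multiplication}
For every nonempty graph $G$, we have in $\kk[p,q]$
\begin{equation}
\label{eq:multiplication}
    P_G(pq)=\sum_{H\preceq G}\chi_H(p)\,P_{G\cocont H}(q).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat positive integers $p$ and $q$. Each $h:V_G\to[pq]$ is uniquely $h=p(f-1)+g$ with $f:V_G\to[q]$ and $g:V_G\to[p]$. Two values of $h$ are compared by $f$, and by $g$ in case of a tie. Thus, for every edge $a$,
\[
    z_a+\theta_a(h)=\bigl(z_a+\theta_a(f)\bigr)+\delta_a(f)\,\theta_a(g),
\]
where $\delta_a(f)$ is $1$ if $f$ agrees on the endpoints of $a$ and is $0$ otherwise. Multiply over all edges, let $H$ record the edges at which the last summand is chosen, and sum over $f$ and $g$:
\[
    P_G(pq)=\sum_{H\preceq G}
    \Bigl(\sum_g\prod_{a\in E_H}\theta_a(g)\Bigr)
    \Bigl(\sum_f\prod_{a\in E_H}\delta_a(f)
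    \prod_{a\notin E_H}\bigl(z_a+\theta_a(f)\bigr)\Bigr).
\]
The sum over $g$ is $\chi_H(p)$. The factors $\delta_a(f)$ select the maps $f$ that are constant on each component of $H$. These are the colorings of $G\cocont H$, so the sum over $f$ is $P_{G\cocont H}(q)$.
\end{proof}

\subsection{Proof of the master formula}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Let $\alpha$ equal $1$ on $\bullet$ and $0$ on every other graph. Since contraction preserves the number of components, $(e*\omega_c)(G)$ is $(e*\omega)(G)=\epsilon(G)$ for connected $G$ and is $0$ otherwise. Thus $e*\omega_c=\alpha$. By Lemma~\ref{lem:triangular}, it remains to show that $(e*\Omega)(G)=\alpha(G)$. Both sides vanish on the empty graph, so let $G$ have $n\geq1$ vertices.

Suppose that $G$ is tadpole-free. Every $H\preceq G$ is then tadpole-free with $n$ vertices. By Lemma~\ref{lem:coefficients}, the coefficient of $p^nq$ on the right of \eqref{eq:multiplication} is
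\[
    \sum_{H\preceq G}e(H)\,\Omega(G\cocont H)=(e*\Omega)(G).
\]
The left side is a polynomial in $pq$, so this coefficient is $0$ if $n\geq2$. If $n=1$, then $G=\bullet$ and $P_G(pq)=pq$, so the coefficient is $1$.

Suppose that $G$ has a tadpole $a$. Pair each $H\preceq G$ not containing $a$ with $H':=H\cup\{a\}$. The graph $G\cocont H$ is $G\cocont{H'}$ with the tadpole $a$ adjoined, and this tadpole contributes the factor $z_a$ to every term of $\Omega$. Hence
\[
    \Omega(G\cocont H)=z_a\,\Omega(G\cocont{H'}),
    \qquad
    e(H')=-z_a\,e(H).
\]
The terms of $H$ and $H'$ cancel, and $(e*\Omega)(G)=0=\alpha(G)$.
\end{proof}

\begin{example}[Two parallel edges]
Let $G$ have vertices $1,2$ and two edges $a,b:2\to1$. Then
\[
    P_G(q)=z_az_b\,q^2+(z_a+z_b+1)\binom q2.
\]
The edge sets $\emptyset$, $\{a\}$, $\{b\}$, $\{a,b\}$ give the four terms of \eqref{eq:multiplication}:
\[
    P_G(pq)=p^2P_G(q)+\binom p2z_b\,q+\binom p2z_a\,q+\binom p2q.
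\]
The coefficient of $p^2q$ is $0=\Omega(G)+\frac12(z_a+z_b+1)$. Therefore $\omega_c(G)=-(\beta_a+\beta_b)/4$, in agreement with \cite[Example~4.4]{Hopf}.
\end{example}

\begin{remark}[Relation with the cointeraction proof]
Setting $q=1$ in \eqref{eq:multiplication} and taking the coefficient of $p^n$ gives the tadpole-free case of the bridge identity in \cite[Section~6.2]{Hopf}. That identity concerns $P_G(1)=\prod_az_a$ and does not involve $\Omega$. To reach $\Omega$ from it, one must take a logarithm and move it past the contraction convolution, which is the role of the second Hopf algebra and the cointeraction. Leaving $q$ free makes this step unnecessary.
\end{remark}

\section{Consequences of the master formula}
\label{sec:consequences}

We recover the other descriptions of $\omega_c$ found in \cite{Hopf}. By Theorem~\ref{thm:master} and Lemma~\ref{lem:coefficients}, every nonempty graph satisfies
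\begin{equation}
\label{eq:linear}
    \omega_c(G)=P_G'(0).
\end{equation}

\subsection{The vertex-splitting logarithm}

Let $V_G=A\sqcup B$, where either part may be empty. Give each edge between the two parts the factor $z_a+1$ if it is directed from $B$ to $A$, and the factor $z_a$ otherwise. Let $w_G(A,B)$ be the product of these factors. The vertex-splitting convolution of \cite{Hopf} is
\[
    (F\star_VF')(G):=\sum_{A\sqcup B=V_G}w_G(A,B)\,F(G|_A)\,F'(G|_B),
\]
where $G|_A$ is the induced subgraph. It is associative, because in a splitting into three parts each edge receives the same factor under both bracketings. Its unit $\epsilon_V$ is the indicator function of the empty graph. Put $\zeta_V(G):=\prod_{a\in E_G}z_a$.

\begin{corollary}[Logarithmic form {\cite[Theorem~6.11]{Hopf}}]
\label{cor:log}
As functions on finite mixed quivers,
\[
    \omega_c=\log_{\star_V}\zeta_V
    :=\sum_{r\geq1}\frac{(-1)^{r-1}}{r}(\zeta_V-\epsilon_V)^{\star_Vr}.
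\]
\end{corollary}

\begin{proof}
We claim that $(\zeta_V-\epsilon_V)^{\star_Vr}(G)=\sum_{|\mathcal B|=r}M_G(\mathcal B)$. For $r=1$, both sides are $\zeta_V(G)$ if $G$ is nonempty and $0$ if it is empty. For $r\geq2$, put $C=B_2\cup\cdots\cup B_r$. Each edge joins $B_1$ to $C$, lies inside $B_1$, or lies inside $C$, so
\[
    M_G(B_1|\cdots|B_r)
    =w_G(B_1,C)\,\zeta_V(G|_{B_1})\,M_{G|_C}(B_2|\cdots|B_r).
\]
The claim follows by induction on $r$. Thus $\log_{\star_V}\zeta_V=\Omega$, and Theorem~\ref{thm:master} applies.
\end{proof}

\subsection{Acyclic quivers}

Let $G$ be an acyclic quiver on $[n]$, $n\geq1$, labeled so that $i<j$ for each edge $\varepsilon:j\to i$. For a permutation $\sigma=(\sigma_1,\ldots,\sigma_n)$, let $k(\sigma)$ count its descents, that is, the positions $t$ with $\sigma_t>\sigma_{t+1}$. Let $s_\sigma(\varepsilon)$ be $+$ if $i$ precedes $j$ in $\sigma$, and $-$ otherwise.

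\begin{corollary}[Acyclic master formula {\cite[Theorem~6.6]{Hopf}}]
\label{cor:acyclic}
With this notation,
\[
    \omega_c(G)=\sum_{\sigma\in S_n}
    \frac{(-1)^{n-1-k(\sigma)}}{n\binom{n-1}{k(\sigma)}}
    \prod_{\varepsilon\in E_G}\beta_{\varepsilon,s_\sigma(\varepsilon)}.
\]
\end{corollary}

\begin{proof}
We follow Stanley's sorting argument \cite{Stanley}. Given a coloring $f$, list the vertices by increasing color, breaking ties by decreasing label, and call the result $\sigma$. For $i<j$, we have $f(i)<f(j)$ exactly when $i$ precedes $j$ in $\sigma$. Hence $f$ has weight $\prod_\varepsilon\beta_{\varepsilon,s_\sigma(\varepsilon)}$.

The colorings that produce $\sigma$ are those with $f(\sigma_1)\leq\cdots\leq f(\sigma_n)$ and with equality only at descents. Adding to $f(\sigma_t)$ the number of descents at positions less than $t$ is a bijection onto the strictly increasing sequences of length $n$ in $[q+k(\sigma)]$. Therefore
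\[
    P_G(q)=\sum_{\sigma\in S_n}\binom{q+k(\sigma)}{n}
    \prod_{\varepsilon\in E_G}\beta_{\varepsilon,s_\sigma(\varepsilon)}.
\]
For $0\leq k\leq n-1$, the coefficient of $q$ in $\binom{q+k}{n}$ is $(-1)^{n-1-k}\,k!\,(n-1-k)!/n!$. Now apply \eqref{eq:linear}.
\end{proof}

For directed trees, a formula in terms of the descents of linear extensions is also obtained in \cite{Brandhuber}, by means of the Eulerian projector.

\subsection{Contraction and deletion rules}

Write $G_{\setminus a}$ for $G$ with the edge $a$ deleted, and $G\cocont a$ for $G$ with $a$ contracted. For a directed edge $\varepsilon$, write $G_{\bar\varepsilon}$ for $G$ with $\varepsilon$ replaced by an opposite edge $\bar\varepsilon$, which has its own parameter.

\begin{corollary}[Local rules {\cite[Sections~3--5]{Hopf}}]
\label{cor:local}
Let $G$ be a nonempty mixed quiver.
\begin{enumerate}
\item If $a$ is undirected or a tadpole, then $\omega_c(G)=z_a\,\omega_c(G_{\setminus a})$.
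\item With the parameters taken as indeterminates, every edge $a$ satisfies $\partial\omega_c(G)/\partial z_a=\omega_c(G_{\setminus a})$.
\item Every directed edge $\varepsilon$ satisfies
\[
    \omega_c(G)+\omega_c(G_{\bar\varepsilon})+\omega_c(G\cocont\varepsilon)
    =\frac{\beta_\varepsilon+\beta_{\bar\varepsilon}}{2}\,
    \omega_c(G_{\setminus\varepsilon}).
\]
\item If $G$ is a quiver with all $\beta_\varepsilon=1$, then $\omega_c(G)=\chi_G'(0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:linear}, it suffices to check the corresponding statements for the sum in \eqref{eq:P}. In (1), the factor of $a$ is the constant $z_a$. In (2), the factor of $a$ has derivative $1$. In (4), all $z_\varepsilon$ vanish, so $P_G=\chi_G$. For (3), contracting $\varepsilon$ amounts to replacing its factor by $\delta_\varepsilon(f)$. Exactly one of $\theta_\varepsilon(f)$, $\theta_{\bar\varepsilon}(f)$, $\delta_\varepsilon(f)$ equals $1$, so
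\[
    \bigl(z_\varepsilon+\theta_\varepsilon(f)\bigr)
    +\bigl(z_{\bar\varepsilon}+\theta_{\bar\varepsilon}(f)\bigr)
    +\delta_\varepsilon(f)
    =z_\varepsilon+z_{\bar\varepsilon}+1
    =\frac{\beta_\varepsilon+\beta_{\bar\varepsilon}}{2}.
\]
Multiply by the factors of the remaining edges and sum over $f$.
\end{proof}

\end{document}
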